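\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\GG}{\mathcal G}
\newcommand{\inv}{^{-1}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\DeclareMathOperator{\ad}{Ad}

\begin{document}
\title{On purely infinite group $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct locally compact groups whose reduced $C^*$-algebras are simple and purely infinite. For exact groups we determine the possible $K$-theory of these algebras: a pair of countable abelian groups occurs if and only if the first has $\Z$ as a direct summand.
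\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a second countable locally compact group. It is called \emph{$C^*$-simple} when its reduced $C^*$-algebra $C^*_r(G)$ is simple. De la Harpe \cite{Har} asked whether a nondiscrete group can have this property, and Suzuki \cite{Su1} gave the first examples. Further ones appear in \cite{Ra, Su2}, and Kamagami \cite{Kam} has recently added the Neretin groups. One would now like to know which simple $C^*$-algebras arise in this way. If $G$ is unimodular, the Plancherel trace forces $C^*_r(G)$ to be stably finite. On the other hand, Suzuki \cite[Section~4]{Su2} found $C^*$-simple groups for which $C^*_r(G)$ has no tracial weight, and Flores and Gondek \cite{FG} obtained purely infinite simple algebras from certain quasi-regular representations of discrete groups. As far as we know, no reduced group $C^*$-algebra has been shown to be purely infinite and simple.

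We show that such algebras exist, and we find the range of their $K$-theory among exact groups. Our main result, Theorem~\ref{main}, says that a pair $(B_0,B_1)$ of countable abelian groups is the $K$-theory of a purely infinite simple algebra $C^*_r(G)$, with $G$ exact, precisely when $\Z$ is a direct summand of $B_0$. In particular, one such algebra absorbs $\OO_\infty$ and has the $K$-theory of $\OO_\infty$, while none has the $K$-theory of a Cuntz algebra $\OO_n$ with $n$ finite. We do not settle the stronger question of whether $C^*_r(G)$ can be a Kirchberg algebra. Our examples are not nuclear, and we prove that this is unavoidable within Wesolek's class of elementary groups, to which they belong.

Infinite projections come from conjugating a compact open subgroup properly into itself. The difficulty is to control the $K$-theory, since every irreducible representation of every compact open subgroup contributes a class. We use wreath products in which a group $\Gamma$ permutes the coordinates and preserves a subset of them up to finite error. The $K$-theory is then governed by the action of $\Gamma$ on the finite perturbations of this subset. The key step is to make that action transitive with acyclic stabilizers. We do so by repeatedly extending it over a Bass--Serre tree, twisting the subset at each vertex according to the direction of a base point.

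Several ingredients have earlier sources. The wreath products are of the kind studied by Cornulier \cite{Cor}. The $K$-theory computation follows the method of Cuntz, Echterhoff and Li \cite{CEL}, which was applied to lamplighter groups and Bernoulli shifts in \cite{Li, CEKN}. Killing homology by amalgamation with acyclic groups goes back to Kan and Thurston \cite{KT} and to Baumslag, Dyer and Heller \cite{BDH}.

In Section~2 we collect the facts we need about exactness, acyclic groups and the Baum--Connes conjecture. Section~3 contains the construction of the transitive action. In Section~4 we give criteria for simplicity and pure infiniteness of the $C^*$-algebras of restricted products. In Section~5 we compute the $K$-theory and prove the main theorem, and in Section~6 we discuss nuclearity. Section~7 gives some examples, one of them compactly generated.

\section{Preliminaries}\label{prelims}

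All groups are second countable, and $\otimes$ denotes the minimal tensor product. We write $\lambda_g\in M(C^*_r(G))$ for the canonical unitaries. If $U$ is a compact open subgroup of $G$, then $p_U\in C^*_r(G)$ is the projection given by the normalized Haar measure of $U$. We have $\lambda_gp_U\lambda_g^*=p_{gUg\inv}$, and $U\subsetneq V$ implies that $p_V$ is a proper subprojection of $p_U$.

Recall that $G$ is \emph{exact} if $A\mapsto A\rtimes_rG$ preserves short exact sequences. Compact groups are exact, and exactness passes to closed subgroups and to extensions \cite{KW}. It also passes to an increasing union $G$ of open subgroups $G_n$. Indeed, the conditional expectations $A\rtimes_rG\to A\rtimes_rG_n$ are natural in $A$ and converge pointwise to the identity.

\begin{defn}
We denote by $\GG$ the class of countable, torsion-free, exact discrete groups that satisfy the Baum--Connes conjecture with coefficients.
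\end{defn}

\begin{lem}\label{class}
The class $\GG$ is closed under subgroups, finite direct products and countable increasing unions. It contains the fundamental group of every countable connected graph of groups whose vertex groups are in $\GG$.
\end{lem}

\begin{proof}
For the Baum--Connes conjecture with coefficients, subgroups and products are treated in \cite{CE}, unions in \cite{BMP}, and graphs of groups in \cite{OO}. For exactness of graphs of groups see \cite[Section~5.2]{BO}. Finally, an element of finite order acting without inversions on a tree fixes a vertex.
\end{proof}

A discrete group is \emph{acyclic} if its integral homology vanishes in all positive degrees.

\begin{lem}\label{cone}
Every group in $\GG$ embeds in an acyclic group in $\GG$.
\end{lem}

\begin{proof}
For $H\in\GG$, let $m(H)$ be the HNN extension of $H\times H$ with two stable letters $s,d$ and relations
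\[
s(h,1)s\inv=(1,h),\qquad d(h,1)d\inv=(h,h)\qquad(h\in H).
\]
Embed $H$ in $m(H)$ as $H\times 1$. The union of $H\subset m(H)\subset m(m(H))\subset\cdots$ is mitotic in the sense of \cite{BDH}, and hence acyclic by \cite[Theorem~4.2]{BDH}. It lies in $\GG$ by Lemma~\ref{class}.
\end{proof}

We will use two consequences of the Baum--Connes conjecture for a group $\Gamma\in\GG$. The first is the going-down principle of \cite{CEO}, in the case where the only compact subgroup is trivial:
\begin{itemize}
\item[(K1)] If an equivariant homomorphism $A\to B$ of separable $\Gamma$-algebras induces an isomorphism on $K$-theory, then so does $A\rtimes_r\Gamma\to B\rtimes_r\Gamma$.
\end{itemize}
The second is the form that the conjecture takes for torsion-free groups \cite{BCH}:
\begin{itemize}
\item[(K2)] For a separable $C^*$-algebra $A$, the group $K_*(A\otimes C^*_r(\Gamma))$ is naturally isomorphic to the compactly supported $K$-homology of $B\Gamma$ with coefficients in $A$.
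\end{itemize}
The Atiyah--Hirzebruch spectral sequence then shows that $a\mapsto a\otimes1$ induces an isomorphism $K_*(A)\to K_*(A\otimes C^*_r(\Gamma))$ when $\Gamma$ is acyclic. If instead $H_n(\Gamma)=0$ for $n\ge3$, then the spectral sequence for reduced $K$-homology is concentrated in two adjacent columns, and we get
\begin{equation}\label{low}
K_0(C^*_r(\Gamma))\cong\Z[1]\oplus H_2(\Gamma),\qquad K_1(C^*_r(\Gamma))\cong H_1(\Gamma).
\end{equation}

A free product of two nontrivial discrete groups, not both of order two, is $C^*$-simple \cite{PS}. We will also use freely that a minimal tensor product of simple $C^*$-algebras is simple. The following is a special case of the Kan--Thurston construction. We include the proof because we need the group to be in $\GG$.

\begin{lem}\label{moore}
For any countable abelian groups $A_0,A_1$ there is a $C^*$-simple group $\Lambda\in\GG$ with $H_1(\Lambda)\cong A_1$, $H_2(\Lambda)\cong A_0$, and $H_n(\Lambda)=0$ for $n\ge3$.
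\end{lem}

\begin{proof}
Let $A$ be a countable abelian group. Choose a countable free group $F$ and a surjection $H_1(F)\to A$. Lift a basis of the kernel to $F$, and let $R$ be the subgroup generated by the lifts. Then $R$ is free, and $H_1(R)$ maps isomorphically onto the kernel. Embed $R$ in an acyclic group $C_R\in\GG$, and put $M(A)=F*_RC_R$. By the Mayer--Vietoris sequence, the only reduced homology of $M(A)$ is $A$ in degree one.

Next embed $M(A_0)$ in a nontrivial acyclic group $C\in\GG$. The only reduced homology of $D=C*_{M(A_0)}C$ is $A_0$ in degree two. We may take $\Lambda=M(A_1)*D*C$.
\end{proof}

For the rest of the paper we fix a nontrivial acyclic group $C_0\in\GG$, and put
\[
L=\langle\sigma\rangle*C_0,\qquad q=\tfrac12(1+\lambda_\sigma)\in C^*_r(L),
\]
where $\sigma$ has order two. The group $L$ is exact and $C^*$-simple.

\begin{lem}\label{lamp}
Let $F$ be a finite set. Then $K_1(C^*_r(L^F))=0$, and $K_0(C^*_r(L^F))$ is free abelian with basis $\{[q_E]:E\subset F\}$, where $q_E$ is the elementary tensor having $q$ in the positions of $E$ and $1$ elsewhere.
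\end{lem}

\begin{proof}
Let $A$ be separable, with the trivial action of $L$. Pimsner's exact sequence \cite{Pi} for the Bass--Serre tree of $L$ is
\begin{multline*}
\cdots\to K_*(A)\to K_*\bigl(A\otimes C^*(\langle\sigma\rangle)\bigr)\oplus K_*\bigl(A\otimes C^*_r(C_0)\bigr)\\
\to K_*\bigl(A\otimes C^*_r(L)\bigr)\to K_{*-1}(A)\to\cdots.
\end{multline*}
The second component of the first map is an isomorphism, since $C_0$ is acyclic. Hence the inclusion of $A\otimes C^*(\langle\sigma\rangle)$ in $A\otimes C^*_r(L)$ is an isomorphism on $K$-theory. Applying this to one tensor factor at a time, we see that the same is true of $C^*(\langle\sigma\rangle^F)\subset C^*_r(L^F)$. As $[1],[q]$ is a basis of $K_0(C^*(\langle\sigma\rangle))$, the lemma follows.
\end{proof}

\section{Commensurated subsets}\label{subsets}

Two subsets of a set are \emph{commensurate} if their symmetric difference is finite.

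\begin{defn}
A \emph{commensurating system} $(\Gamma,S,\TT)$ consists of a countable group $\Gamma$, a countable $\Gamma$-set $S$, and a $\Gamma$-invariant commensurability class $\TT$ of subsets of $S$. For $T\in\TT$ we write $\Gamma_T=\{\gamma\in\Gamma:\gamma T=T\}$.
\end{defn}

Note that $\TT$ is countable. The next proposition enlarges a system so that its orbits in $\TT$ merge and the homology of its stabilizers dies. New orbits and new homology will appear, so we shall have to iterate.

\begin{prop}\label{step}
Let $(\Gamma,S,\TT)$ be a commensurating system in which $\Gamma\in\GG$ acts freely on $S$. Then there are a system $(\Gamma',S',\TT')$ with the same properties, an inclusion $\Gamma\subset\Gamma'$, a $\Gamma$-equivariant inclusion $S\subset S'$, and a $\Gamma$-invariant set $R\subset S'\setminus S$ such that:
\begin{enumerate}
\item the sets $T\cup R$, for $T\in\TT$, belong to $\TT'$ and lie in a single $\Gamma'$-orbit;
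\item for each $T\in\TT$ there is an acyclic group $C_T$ with $\Gamma_T\subset C_T\subset\Gamma'_{T\cup R}$.
\end{enumerate}
\end{prop}

\begin{proof}
Embed $\Gamma$ in an acyclic group $C\in\GG$. Consider the graph of groups with two vertices, carrying $\Gamma$ and $C$, and with one edge between them for each $T\in\TT$, carrying $\Gamma_T$ with its inclusions into $\Gamma$ and $C$. Its fundamental group $\Gamma'$ is in $\GG$ by Lemma~\ref{class}.

Let $X$ be the Bass--Serre tree. It is bipartite, with vertex classes $X_0=\Gamma'/\Gamma$ and $X_1=\Gamma'/C$. Let $x_0\in X_0$ be the vertex with stabilizer $\Gamma$. The edges at $x_0$ form the $\Gamma$-set $\bigsqcup_{T\in\TT}\Gamma/\Gamma_T$. Thus there is a $\Gamma$-equivariant map
\[
\ell\colon\{\text{edges at }x_0\}\to\TT,\qquad \ell(\gamma\Gamma_T)=\gamma T.
\]
For each $T\in\TT$, let $e_T$ be the edge given by the trivial coset of $\Gamma_T$. It has stabilizer $\Gamma_T$, and $\ell(e_T)=T$.

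Let $S'=\Gamma'\times_\Gamma S$ be the induced $\Gamma'$-set, on which $\Gamma'$ acts freely. It is the disjoint union of sets $S_x$ for $x\in X_0$, with $S_{x_0}=S$ and $\gamma S_x=S_{\gamma x}$. If $e$ is an edge at $x=\gamma x_0$, put
\[
T_e=\gamma\,\ell(\gamma\inv e)\subset S_x.
\]
This does not depend on the choice of $\gamma$, because $\ell$ is equivariant. We have $T_{\gamma e}=\gamma T_e$ for all $\gamma\in\Gamma'$. Moreover, $T_e$ and $T_{e'}$ are commensurate whenever $e$ and $e'$ are edges at the same $x\in X_0$.

For distinct vertices $x,y$, let $e(x,y)$ be the first edge of the geodesic from $x$ to $y$. Define
\[
T(y)=\bigcup_{x\in X_0}T_{e(x,y)}\quad(y\in X_1),
\qquad
R=\bigcup_{x\in X_0\setminus\{x_0\}}T_{e(x,x_0)}.
\]
Then $\gamma T(y)=T(\gamma y)$ for $\gamma\in\Gamma'$, and $R$ is a $\Gamma$-invariant subset of $S'\setminus S$. We have $e(x,y)=e(x,y')$ unless $x$ is one of the finitely many vertices on the geodesic from $y$ to $y'$. Hence all the sets $T(y)$ are commensurate, and their commensurability class $\TT'$ is $\Gamma'$-invariant.

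Now let $T\in\TT$, and let $y_T\in X_1$ be the other endpoint of $e_T$. Then $e(x_0,y_T)=e_T$, while $e(x,y_T)=e(x,x_0)$ for all $x\in X_0\setminus\{x_0\}$. Therefore
\[
T(y_T)=T\cup R.
\]
Since $\Gamma'$ is transitive on $X_1$, this gives (i). For (ii), let $C_T$ be the stabilizer of $y_T$. It is isomorphic to $C$, it contains the stabilizer $\Gamma_T$ of $e_T$, and it fixes $T(y_T)$.
\end{proof}

\begin{thm}\label{transitive}
There is a commensurating system $(\Gamma,S,\TT)$ with $\Gamma\in\GG$ and $S$ infinite, such that $\Gamma$ acts freely on $S$ and acts transitively on $\TT$ with acyclic stabilizers.
\end{thm}

\begin{proof}
Let $\Gamma_0$ be trivial, let $S_0$ be a point, and let $\TT_0=\{\varnothing,S_0\}$. Applying Proposition~\ref{step} repeatedly, we get systems $(\Gamma_n,S_n,\TT_n)$ and $\Gamma_n$-invariant sets $R_n\subset S_{n+1}\setminus S_n$. Put $\Gamma=\bigcup_n\Gamma_n$ and $S=\bigcup_nS_n$. Then $\Gamma\in\GG$, and the action on $S$ is free. As $S$ is nonempty and $\Gamma_1$ is infinite, $S$ is infinite.

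The set $R^{(n)}=\bigcup_{m\ge n}R_m$ is $\Gamma_n$-invariant and disjoint from $S_n$. By induction, $T_n=\bigcup_{m<n}R_m$ belongs to $\TT_n$. Let $\TT$ be the commensurability class of $R^{(0)}=T_n\cup R^{(n)}$. Every finite subset of $S$ lies in some $S_n$, so $\TT$ is the increasing union of the sets
\[
\{T\cup R^{(n)}:T\in\TT_n\},\qquad n\ge0.
\]
The $n$th of these is $\Gamma_n$-invariant, and it lies in a single $\Gamma_{n+1}$-orbit by Proposition~\ref{step}(i). Hence $\TT$ is $\Gamma$-invariant and $\Gamma$ acts transitively on it.

The stabilizer of $R^{(0)}$ is the increasing union of the groups $(\Gamma_n)_{T_n}$. By Proposition~\ref{step}(ii), each inclusion $(\Gamma_n)_{T_n}\subset(\Gamma_{n+1})_{T_{n+1}}$ factors through an acyclic group. Homology commutes with increasing unions, so the stabilizer is acyclic.
\end{proof}

\section{Restricted products}\label{products}

Throughout this section $H$ is a totally disconnected locally compact group, $S$ is a countably infinite set, and $(U_s)_{s\in S}$ is a family of compact open subgroups of $H$. The \emph{restricted product} is
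\[
P=\{f\colon S\to H: f(s)\in U_s\text{ for all but finitely many }s\},
\]
topologized so that $U=\prod_sU_s$ is a compact open subgroup.

For finite $F\subset S$ put $U^F=\prod_{s\notin F}U_s$. Then $H^F\times U^F$ is open in $P$, so $C^*_r(P)$ contains the subalgebra
\[
A_F=C^*_r(H^F)\otimes p_{U^F}\cong\bigotimes_{s\in F}C^*_r(H).
\]
For $F\subset F'$, the inclusion $A_F\subset A_{F'}$ is given by tensoring with the projections $p_{U_s}$ for $s\in F'\setminus F$. A locally constant function of compact support on $P$ is supported in $H^F\times U^F$ and invariant under $U^F$ once $F$ is large enough. This gives the well-known description (see \cite{Bl})
\begin{equation}\label{limit}
C^*_r(P)=\overline{\bigcup\nolimits_FA_F}.
\end{equation}
In particular, if $H$ is $C^*$-simple then so is $P$.

\begin{prop}\label{infinite}
Suppose that $H$ is $C^*$-simple, and that all the $U_s$ are equal to a subgroup $V$ that is properly contained in one of its conjugates. Then $C^*_r(P)$ is simple and purely infinite, and $C^*_r(P)\cong C^*_r(P)\otimes\OO_\infty$.
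\end{prop}

\begin{proof}
If $V\subsetneq hVh\inv$, then $\lambda_hp_V$ is a nonunitary isometry in the simple unital algebra $B=p_VC^*_r(H)p_V$. By a theorem of Cuntz \cite{Cu}, $B$ contains a sequence of isometries with orthogonal ranges, and hence a unital copy of $\OO_\infty$. By \eqref{limit},
\[
p_UC^*_r(P)p_U\cong\bigotimes_{s\in S}B.
\]
This separable algebra admits an asymptotically central sequence of unital embeddings of $\OO_\infty$, so it absorbs $\OO_\infty$ \cite[Theorem~2.2]{TW}. It is a full corner of the simple algebra $C^*_r(P)$. Absorption of $\OO_\infty$ is invariant under stable isomorphism \cite[Section~3]{TW}, and a simple algebra that absorbs $\OO_\infty$ is purely infinite \cite[Theorem~4.1.10]{Ro}.
\end{proof}

Suppose now that a countable group $\Gamma$ acts on $S$, and that for each $\gamma\in\Gamma$ we have $U_{\gamma s}=U_s$ for all but finitely many $s$. Then $\Gamma$ acts on $P$ by permuting coordinates, and
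\[
C^*_r(P\rtimes\Gamma)\cong C^*_r(P)\rtimes_{\alpha,r}\Gamma,
\]
where $\alpha_\gamma$ is the restriction of $\ad\lambda_\gamma$.

\begin{prop}\label{simple}
Suppose that $H$ is $C^*$-simple, that the $U_s$ are taken from a finite collection of proper subgroups of $H$, and that $\Gamma$ acts freely on $S$. Then $P\rtimes\Gamma$ is $C^*$-simple. If $C^*_r(P)$ is purely infinite, then so is $C^*_r(P\rtimes\Gamma)$.
\end{prop}

\begin{proof}
The reduced crossed product of a simple $C^*$-algebra by a pointwise outer action of a discrete group is simple \cite[Theorem~3.1]{Ki}, and it is purely infinite if the algebra is \cite[Lemma~10]{KK}. So it is enough to show that $\alpha_\gamma$ is outer for $\gamma\ne1$.

Choose distinct points $s_n\in S$ and a subgroup $V$ with $U_{s_n}=U_{\gamma s_n}=V$ for all $n$. Since $V\ne H$, there is a selfadjoint $x\in p_VC^*_r(H)p_V$ that is not a multiple of $p_V$. Let $x_n\in M(C^*_r(P))$ be the copy of $x$ in the coordinate $s_n$. It commutes with $A_F$ when $s_n\notin F$, so by \eqref{limit} we have $\|x_na-ax_n\|\to0$ for every $a\in C^*_r(P)$.

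Suppose that $\alpha_\gamma=\ad u$ for a unitary multiplier $u$. Taking $a=u^*p_U$ above, and using that $x_n$ commutes with $p_U$, we get
\[
\|(\alpha_\gamma(x_n)-x_n)p_U\|=\|x_nu^*p_U-u^*p_Ux_n\|\to0.
\]
But $\alpha_\gamma(x_n)$ is the copy of $x$ in the coordinate $\gamma s_n\ne s_n$. Hence the left side equals the nonzero constant $\|p_V\otimes x-x\otimes p_V\|$, which is a contradiction.
\end{proof}

\section{$K$-theory}\label{ktheory}

We now combine the two preceding sections, using the group $L=\langle\sigma\rangle*C_0$ of Section~\ref{prelims}.

\begin{defn}
Let $(\Gamma,S,\TT)$ be a commensurating system with $S$ infinite, and let $T\in\TT$. Let $N$ be the restricted product of copies of $L$ with respect to the subgroups $U_s=\langle\sigma\rangle$ for $s\in T$ and $U_s=\{1\}$ for $s\notin T$. We put
\[
G(\Gamma,S,\TT)=N\rtimes\Gamma.
\]
\end{defn}

The topological group $N$ does not depend on the choice of $T$. Each $T\in\TT$ gives a compact open subgroup $U_T=\langle\sigma\rangle^T$ of $N$, and $\gamma U_T\gamma\inv=U_{\gamma T}$. We write $p_T$ for $p_{U_T}$. The group $N$ is an increasing union of open subgroups of the form $L^F\times U^F$, so it is exact. Thus $G(\Gamma,S,\TT)$ is exact whenever $\Gamma$ is.

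\begin{prop}\label{formula}
If $\Gamma\in\GG$, then
\[
K_*\bigl(C^*_r(G(\Gamma,S,\TT))\bigr)\cong\bigoplus_{T}K_*(C^*_r(\Gamma_T)),
\]
where $T$ runs over representatives of the $\Gamma$-orbits in $\TT$. The class $[p_T]$ corresponds to the class of the unit of $C^*_r(\Gamma_T)$.
\end{prop}

\begin{proof}
Fix $T\in\TT$, and use it to write $C^*_r(N)$ as the inductive limit \eqref{limit}. Under the identification $A_F\cong C^*_r(L^F)$, the projection $q_E$ of Lemma~\ref{lamp} is $p_{E\cup(T\setminus F)}$. Hence $K_1(A_F)=0$, and $K_0(A_F)$ has as a basis the classes $[p_{T'}]$ for those $T'\in\TT$ that agree with $T$ outside $F$. By continuity, $K_1(C^*_r(N))=0$, and $K_0(C^*_r(N))$ is free abelian with basis $\{[p_{T'}]:T'\in\TT\}$.

Let $\rho$ be the permutation representation of $\Gamma$ on $\ell^2(\TT)$, and let $e_{T'}$ be the rank-one projection onto $\delta_{T'}$. Define a homomorphism
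\[
\phi\colon c_0(\TT)\to C^*_r(N)\otimes\KK(\ell^2(\TT)),\qquad \phi(\delta_{T'})=p_{T'}\otimes e_{T'}.
\]
It is equivariant for the action $\alpha\otimes\ad\rho$ on the right, and by the above it induces an isomorphism on $K$-theory. By (K1), so does
\[
c_0(\TT)\rtimes_r\Gamma\to\bigl(C^*_r(N)\otimes\KK(\ell^2(\TT))\bigr)\rtimes_r\Gamma.
\]
The action $\alpha\otimes\ad\rho$ is exterior equivalent to $\alpha\otimes\mathrm{id}$, so the algebra on the right is $C^*_r(N\rtimes\Gamma)\otimes\KK(\ell^2(\TT))$. The algebra on the left is the direct sum, over the orbit representatives $T$, of the algebras $C^*_r(\Gamma_T)\otimes\KK(\ell^2(\Gamma/\Gamma_T))$. The corner determined by $\delta_T$ is $C^*_r(\Gamma_T)$, and $\delta_T$ is sent to $p_T\otimes e_T$.
\end{proof}

The summand $\Z[p_T]$ that appears here cannot be removed, as the next lemma shows.

\begin{lem}\label{summand}
Let $G$ be an exact locally compact group with a compact open subgroup $U$. Then $[p_U]$ generates an infinite cyclic direct summand of $K_0(C^*_r(G))$.
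\end{lem}

\begin{proof}
Since $G$ is exact, it acts amenably on a compact space \cite{BCL}. It follows that the assembly map
\[
\mu_r\colon\Ktop_0(G)\to K_0(C^*_r(G))
\]
is split injective \cite[Theorem~1.9]{CEO}. Let $\nu$ be a left inverse.

The map $\mu_r$ is the composition of the maximal assembly map $\mu\colon\Ktop_0(G)\to K_0(C^*(G))$ with the map induced by the regular representation. The proper $G$-space $G/U$, with the trivial representation of $U$, defines an element $z\in\Ktop_0(G)$ such that $\mu(z)$ is the class of the averaging projection of $U$ in $C^*(G)$. Let $\varepsilon\colon C^*(G)\to\C$ be the trivial representation. Then $\mu_r(z)=[p_U]$ and $\varepsilon_*\mu(z)=1$. So $\varepsilon_*\mu\nu$ is a homomorphism from $K_0(C^*_r(G))$ to $\Z$ that takes $[p_U]$ to $1$.
\end{proof}

\begin{thm}\label{main}
For countable abelian groups $B_0$ and $B_1$, the following are equivalent:
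\begin{enumerate}
\item There is an exact second countable locally compact group $G$ such that $C^*_r(G)$ is simple and purely infinite, and $K_i(C^*_r(G))\cong B_i$ for $i=0,1$.
\item There is a group as in \textup{(i)} for which $C^*_r(G)\cong C^*_r(G)\otimes\OO_\infty$.
\item $B_0$ has a direct summand isomorphic to $\Z$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (ii) implies (i). A $C^*$-simple group is totally disconnected \cite[Theorem~A]{Ra}, so it has a compact open subgroup. Thus (i) implies (iii) by Lemma~\ref{summand}.

Assume (iii), and write $B_0\cong\Z\oplus A_0$. Let $\Lambda$ be the group that Lemma~\ref{moore} provides for $A_0$ and $A_1=B_1$. Let $(\Gamma,S,\TT)$ be as in Theorem~\ref{transitive}, and put $H=G(\Gamma,S,\TT)$. By Proposition~\ref{simple}, $H$ is $C^*$-simple.

Choose $T\in\TT$ and a point $s\in S\setminus T$. By transitivity there is $\gamma\in\Gamma$ with $\gamma T=T\cup\{s\}$, so that $U_T\subsetneq\gamma U_T\gamma\inv$. Let $P$ be the restricted product of copies of $H$, indexed by $\N$, with respect to $U_T$, and put
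\[
G=P\times\Lambda.
\]
By Proposition~\ref{infinite}, $C^*_r(P)$ is simple and absorbs $\OO_\infty$. Since $\Lambda$ is $C^*$-simple, $C^*_r(G)=C^*_r(P)\otimes C^*_r(\Lambda)$ has the same two properties. In particular, it is purely infinite.

To compute the $K$-theory, put
\[
\widetilde\Gamma=\Bigl(\bigoplus_\N\Gamma\Bigr)\times\Lambda,\qquad
\widetilde S=S\times\N,\qquad \widetilde T=T\times\N.
\]
Let the $n$th copy of $\Gamma$ act on $S\times\{n\}$, fixing the remaining points, and let $\Lambda$ act trivially. The commensurability class $\widetilde\TT$ of $\widetilde T$ is invariant, and
\[
G\cong G(\widetilde\Gamma,\widetilde S,\widetilde\TT).
\]
By Lemma~\ref{class} we have $\widetilde\Gamma\in\GG$, so $G$ is exact. A member of $\widetilde\TT$ differs from $\widetilde T$ in only finitely many of the sets $S\times\{n\}$, and therefore $\widetilde\Gamma$ is transitive on $\widetilde\TT$. The stabilizer of $\widetilde T$ is $(\bigoplus_\N\Gamma_T)\times\Lambda$. Since $\Gamma_T$ is acyclic, the K\"unneth formula shows that this stabilizer has the same homology as $\Lambda$. Proposition~\ref{formula} and \eqref{low} now give
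\[
K_0(C^*_r(G))\cong\Z[p_{\widetilde T}]\oplus A_0\cong B_0,\qquad K_1(C^*_r(G))\cong B_1.\qedhere
\]
\end{proof}

\begin{cor}
If $2\le n<\infty$, then $\OO_n\otimes\KK$ is not the reduced $C^*$-algebra of any exact group.
\end{cor}

\begin{proof}
The algebra is simple, and its $K_0$-group is finite. Apply the implication (i)$\Rightarrow$(iii) of Theorem~\ref{main}.
\end{proof}

\section{Nuclearity}\label{nuclear}

The \emph{elementary} groups of Wesolek \cite{We} form the smallest class of totally disconnected second countable locally compact groups that contains the profinite and the discrete ones and is closed under two operations. The first is passing from a closed normal subgroup $N$ to $G$, when $G/N$ is profinite or discrete. The second is taking countable increasing unions of open subgroups.

The groups $G(\Gamma,S,\TT)$ are elementary, because each $L^F\times U^F$ has a profinite open normal subgroup. Lance's theorem \cite{La}, that a discrete group with nuclear reduced $C^*$-algebra is amenable, extends easily to this class.

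\begin{prop}\label{lance}
If $G$ is elementary and $C^*_r(G)$ is nuclear, then $G$ is amenable. In particular, no nontrivial elementary group has a reduced $C^*$-algebra that is both simple and nuclear.
\end{prop}

\begin{proof}
The implication holds for profinite groups and for discrete groups, so it is enough to check that it is preserved by the two operations. Suppose that $C^*_r(G)$ is nuclear. Then $C^*_r(O)$ is nuclear for every open subgroup $O$, being the range of a conditional expectation. This takes care of increasing unions.

Now let $N$ be a closed normal subgroup for which the implication holds. If $G/N$ is discrete, then $N$ is open, and hence amenable. It follows that $C^*_r(G/N)$ is a quotient of $C^*_r(G)$. So it is nuclear, and $G/N$ is amenable. Thus $G$ is amenable.

If $G/N$ is profinite, write $N$ as the intersection of a decreasing sequence of open normal subgroups $N_i$ of finite index. Then $C(G/N)\rtimes_rG$ is the inductive limit of the algebras $C(G/N_i)\rtimes_rG$. By the imprimitivity theorem for reduced crossed products \cite{QS}, these algebras are Morita equivalent to $C^*_r(N)$ and $C^*_r(N_i)$, respectively. Each $C^*_r(N_i)$ is nuclear, so $C^*_r(N)$ is nuclear. Hence $N$ is amenable, and so is $G$.

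For the last assertion, the trivial representation of a nontrivial amenable group has a nonzero proper ideal of $C^*_r(G)$ as its kernel.
\end{proof}

\begin{q}
Is there a nontrivial locally compact group $G$ for which $C^*_r(G)$ is simple and nuclear? Can $C^*_r(G)$ be isomorphic to $\OO_\infty\otimes\KK$?
\end{q}

Such a group would have to be totally disconnected and not elementary. By Theorem~\ref{main}, $K$-theory gives no obstruction to the second part of the question.

\section{Examples}\label{examples}

\subsection{}
Take $B_0=\Z$ and $B_1=0$ in the proof of Theorem~\ref{main}. The corner
\[
D=p_{\widetilde T}\,C^*_r(G)\,p_{\widetilde T}
\]
is the reduced $C^*$-algebra of the Hecke pair $(G,U_{\widetilde T})$. It is unital, separable, simple and exact, it absorbs $\OO_\infty$, and
\[
\bigl(K_0(D),[1],K_1(D)\bigr)\cong(\Z,1,0).
\]
So every unital embedding of $\OO_\infty$ in $D$ is an isomorphism on $K$-theory. By Proposition~\ref{lance}, $D$ is not nuclear.

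\subsection{}
The simplest commensurating system has $\Gamma=\Z$ acting on $S=\Z$ by translation, with $\TT$ the class of $\N$. The group $G(\Z,\Z,\TT)$ is $C^*$-simple by Proposition~\ref{simple}. Here $\Z$ acts freely on $\TT$, with infinitely many orbits. So Proposition~\ref{formula} shows that $K_0$ is free abelian of infinite rank and $K_1=0$. This illustrates why the construction of Section~\ref{subsets} is needed to obtain small $K$-groups.

\subsection{}
If we do not prescribe the $K$-theory, we can take the group to be compactly generated. Repeat the previous example with $\langle\sigma\rangle*\Z$ in place of $L$, and call the resulting group $H$. It is $C^*$-simple by Proposition~\ref{simple}. It is generated by the compact open subgroup $V=\langle\sigma\rangle^\N$, one copy of $\langle\sigma\rangle*\Z$, and the shift. Moreover, $V$ is properly contained in one of its translates.

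Let $P$ be the restricted product of copies of $H$, indexed by $\Z$, with respect to $V$, and let $\Z$ act on $P$ by shifting these copies. Then $G=P\rtimes\Z$ is generated by $V^\Z$, one copy of $H$, and the new shift, so it is compactly generated. By Propositions~\ref{infinite} and~\ref{simple}, $C^*_r(G)$ is simple and purely infinite.

\end{document}
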